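# E-values, tests and the minimax theorem without domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koning derives e-values from the requirement that mixing preserves both validity and invalidity. The same principle, that mixtures are the only obstruction to finding a procedure, underlies Wald's minimax and complete class theorems, the Kraft–Le Cam testing criterion, the Blackwell–Le Cam comparison of experiments, and the duality between optimal e-values and Bayes factors. Without a dominating measure, general versions of these theorems have needed finitely additive or nonstandard priors, or procedures that are not functions of the data.

We determine when they hold for all Borel models, with countably additive priors and universally measurable procedures. Each is equivalent to the existence of a medial limit. So all are true under the continuum hypothesis or Martin's axiom, and none is provable in ZFC. We also prove in ZFC a minimax theorem with Borel procedures that needs domination only of the alternative. It shows that the log-optimal e-value for any analytic null, when finite, is a limit of Bayes factors.

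## 1. The question and previous results

Koning [12, Theorem 4] considers a law-invariant notion of validity for decisions. Suppose the valid laws and the invalid laws are each closed under mixing, and invalidity is stable. He shows that a single nonnegative loss then has expectation at most one on exactly the valid laws. The loss of a valid decision is therefore an e-value.

In that theorem the two classes are complementary. In statistics they usually are not: they are a null and an alternative, with other laws left unclassified. The general question is:

> If a statistical task can be done against every mixture of the possible distributions, can one procedure do it against all of them at once?

**Dominated models.** Here the answer is yes. This is the content of the minimax and complete class theorems [21, 17], the Kraft–Le Cam testing criterion [13], and the randomization criterion [3, 17]. Grünwald, de Heide and Koolen [10] proved the e-value version, assuming densities, finite divergences and existence of optimal priors.

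**Nondominated models.** Most nonparametric models are not dominated. The known general results change either the procedures or the priors.

- Le Cam [17] allows generalized procedures, which need not be functions of the data.
- Duanmu and Roy [8] and Duanmu, Roy and Schrittesser [9] prove complete class and minimax theorems with nonstandard or finitely additive priors.
- Larsson, Ramdas and Ruf [16] characterize testability using weak-* closures among finitely additive measures. Ram, Larsson, Ruf and Ramdas [20] take this approach to worst-case optimal e-values.
- For a simple alternative, [15] constructs the log-optimal e-value for any null. Its dual object lies in a bipolar set that is itself defined through e-values.

Versions with ordinary priors and procedures have needed extra structure, such as convexity and weak compactness of both hypotheses; see [16].

**Measure theory.** Mokobodzki used capacitability to separate one measure from an analytic mixture-closed set [7, Ch. XI; 11, Ch. IX]. Using medial limits, he separated two *pairwise orthogonal* such sets by a universally measurable set. Borel separation can fail [4, 18]. Section 4 builds on his method, as does work in robust finance [1].

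**What is new.** To my knowledge, Theorems 1 and 2 are new. Theorem 1 proves the statistical theorems above for all Borel models from one set-theoretic hypothesis, and shows that each of them implies that hypothesis. Theorem 2 needs no such hypothesis.

## 2. Results

Sample spaces are standard Borel, and $\mathcal M(X)$ is the space of probability measures on $X$. We write $Pf=\int f\,dP$, and $\langle x\rangle$ for a point mass. "Universally measurable" is abbreviated u.m. Priors are always countably additive.

A *hypothesis* is a nonempty analytic set $\mathcal P\subseteq\mathcal M(X)$. Every Borel set is analytic. Put
$$\operatorname{mix}\mathcal P=\Big\{\int P\,\pi(dP):\ \pi\text{ a prior on }\mathcal P\Big\}.$$
A *test* is a u.m. function $\varphi:X\to[0,1]$. An *e-variable* for $\mathcal P$ is a u.m. function $E:X\to[0,\infty]$ with $PE\le1$ for all $P\in\mathcal P$. Total variation is $\mathrm{TV}(P,Q)=\sup_B|P(B)-Q(B)|$. Between sets, TV and the relative entropy KL denote infima.

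A *decision problem* consists of:

- a nonempty analytic parameter set $\Theta$;
- a Borel map $\theta\mapsto P_\theta\in\mathcal M(X\times Y)$, where $x$ is observed and $y$ is hidden ($Y$ may be a single point);
- a compact metrizable action space $A$;
- a Borel loss $L:\Theta\times Y\times A\to[0,\infty]$, lower semicontinuous in the action.

Coercive losses on $\mathbb R^d$ are covered by compactification. No continuity in $\theta$ is assumed.

A *rule* is a u.m. map $\delta:X\to\mathcal M(A)$. Define
$$R(\theta,\delta)=\iint L(\theta,y,a)\,\delta_x(da)\,P_\theta(dx,dy),\qquad r(\pi)=\inf_\delta\int R(\theta,\delta)\,\pi(d\theta).$$

A *medial limit* is a linear functional $\operatorname{med}$ on $\ell^\infty$ with $\liminf\le\operatorname{med}\le\limsup$ that is u.m. on $[0,1]^{\mathbb N}$ and satisfies
$$\int\operatorname{med}(u)\,\mu(du)=\operatorname{med}_n\int u_n\,\mu(du)\qquad\text{for all }\mu\in\mathcal M([0,1]^{\mathbb N}).\tag{1}$$
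Medial limits exist under the continuum hypothesis (Mokobodzki, Christensen) and under Martin's axiom [19]. Larson [14] proved that none exists under the Filter Dichotomy, which is consistent relative to ZFC [5].

The *coin problem* has $X=\{0,1\}^{\mathbb N}$, whose points we identify with subsets of $\mathbb N$. Its hypotheses are
$$\mathcal P_\varepsilon=\{P:P(n\in x)\le\varepsilon\text{ for all }n\},\qquad \mathcal Q_\varepsilon=\{Q:\liminf_nQ(n\in x)\ge1-\varepsilon\}.$$
The coordinates may be arbitrarily dependent. A test is *unbiased* if $\sup_{\mathcal P_\varepsilon}P\varphi\le\inf_{\mathcal Q_\varepsilon}Q\varphi$.

**Theorem 1.** *In ZFC, the following statements are equivalent.*

**(a)** *A medial limit exists.*

**(b) Minimax.** *In every decision problem,*
$$\min_\delta\sup_\theta R(\theta,\delta)=\sup_\pi r(\pi).\tag{2}$$

**(c) Complete class.** *In every decision problem with bounded loss, every Borel rule $\delta_0$ that is admissible among all rules is extended Bayes:*
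$$\inf_\pi\Big[\int R(\theta,\delta_0)\,d\pi-r(\pi)\Big]=0.$$

**(d) Testing.** *For all hypotheses $\mathcal P,\mathcal Q$,*
$$\max_\varphi\Big[\inf_{Q\in\mathcal Q}Q\varphi-\sup_{P\in\mathcal P}P\varphi\Big]=\mathrm{TV}(\operatorname{mix}\mathcal P,\operatorname{mix}\mathcal Q).$$

**(e) Optimal e-values.** *Let $\mathcal P,\mathcal Q$ be any hypotheses such that each $Q\in\mathcal Q$ has $\mathrm{KL}(Q\|P)<\infty$ for some $P\in\operatorname{mix}\mathcal P$. Then, over e-variables for $\mathcal P$,*
$$\max_E\inf_{Q\in\mathcal Q}Q\log E=\mathrm{KL}(\operatorname{mix}\mathcal Q\,\|\operatorname{mix}\mathcal P).$$

**(f) Comparison of experiments.** *For all Borel families $(P_\theta)$ on $X$ and $(Q_\theta)$ on $Z$ with a common analytic parameter set,*
$$\min_\kappa\sup_\theta\mathrm{TV}(\kappa P_\theta,Q_\theta)=\sup\,[r_P(\pi)-r_Q(\pi)].$$
*The minimum is over u.m. Markov kernels from $X$ to $Z$. The supremum is over priors, action spaces and losses $0\le L(\theta,a)\le1$ as above, and $r_P,r_Q$ are the Bayes risks in the two experiments.*

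**(g) Validity.** *Let $\mathcal P$ ("valid") and $\mathcal Q$ ("invalid") be any hypotheses that are closed under mixing and satisfy $\mathrm{TV}(\mathcal P,\mathcal Q)>0$. Then some u.m. loss $L\ge0$ has $PL\le1<QL$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$.*

**(h)** *For some $\varepsilon\in(0,\frac12)$, the coin problem has a nonconstant unbiased test.*

Hence, if ZFC is consistent, each of (b)–(h) is independent of ZFC.

The coin problem shows how large the gap is. Under every prior, the Bayes error is at most $\varepsilon$. If a medial limit exists, one test has both error probabilities at most $\varepsilon$. If none exists, every unbiased test ignores the data.

The next theorem holds outright. It uses an action, such as "do not reject", that costs nothing under the nondominated part of the model.

**Theorem 2 (ZFC).** *Suppose there are $\lambda\in\mathcal M(X)$ and $a_0\in A$ such that*
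$$P_\theta\{x\in B,\ L(\theta,y,a_0)>0\}=0\quad\text{for all }\theta\text{ and all Borel }B\text{ with }\lambda(B)=0.\tag{D}$$
*Then (2) holds, and a Borel rule attains the minimum.*

**Corollary 3 (ZFC).** *Let $\mathcal P$ be any hypothesis.*

**(i)** *If $\mathcal Q$ is dominated, then (d), (e) and (g) hold for $\mathcal P,\mathcal Q$, with Borel $\varphi$, $E$ and $L$.*

**(ii)** *Let $A$ be compact metrizable. Let $L(P,a)\ge0$ be Borel and lower semicontinuous in $a$, with $L(P,a_0)=0$ for all $P\in\mathcal P$. Let $U(\delta)$ be the expectation, under any fixed law $Q$, of an upper semicontinuous utility $u:A\to[0,1]$. Then*
$$\max\{U(\delta):R(P,\delta)\le1\ \ \forall P\in\mathcal P\}=\inf_\pi\ \sup\Big\{U(\delta):\int R(P,\delta)\,d\pi\le1\Big\},$$
*and a Borel rule attains the maximum.*

**(iii)** *Let $E^*$ be a numeraire for $\mathcal P$ against $Q$: a Borel e-variable, positive $Q$-a.s., with $Q[E/E^*]\le1$ for every Borel e-variable $E$. Suppose $E^*<\infty$ $Q$-a.s. Then there are $P_n\in\operatorname{mix}\mathcal P$ whose Bayes factors $1/p_n$ converge to $E^*$ in $Q$-probability. Here $p_n$ is the $Q$-density of the absolutely continuous part of $P_n$.*

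**(iv)** *$\mathcal P$ is closed under mixing and under total variation limits if and only if $\mathcal P=\{P:PL\le1\ \forall L\in\mathcal L\}$ for some family $\mathcal L$ of nonnegative Borel losses.*

Part (ii) reduces Koning's problem of optimal decisions under composite validity to validity on average under one prior. It covers level-$\alpha$ tests, post-hoc tests, and false discovery rate control under arbitrary dependence.

Part (iii) identifies the log-optimal e-variable of [15].

Part (iv) shows that validity is still described by e-values when Koning's axiom on mixtures of *invalid* procedures is dropped. As measure theory, (iv) is a form of Mokobodzki's one-measure theorem, and I claim only its interpretation.

## 3. Preliminaries

We use these standard facts [6].

- Every standard Borel space has a compact metrizable topology generating its $\sigma$-algebra.
- Analytic sets are preserved by Borel images, Borel preimages and products. A nonempty analytic subset of a Polish space is a continuous image of $\mathcal N=\mathbb N^{\mathbb N}$.
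- A prior on a continuous image of a Polish space lifts to that space (Jankov–von Neumann).
- If $A$ is compact metrizable, a Borel subset of $S\times A$ with compact sections in $A$ has Borel projection on the standard Borel space $S$.
- Compositions of u.m. maps are u.m. For each probability measure, a u.m. map agrees almost everywhere with a Borel map.

Parametrize $\mathcal P$ continuously by $\mathcal N$ and lift priors. This exhibits $\operatorname{mix}\mathcal P$ as a continuous image of $\mathcal M(\mathcal N)$, so it is analytic. Lifting once more shows that it is closed under mixing.

A set that is null for $\int P_\theta\,d\pi$ is $P_\theta$-null for $\pi$-almost every $\theta$. So for any rule $\delta$, the risk $R(\cdot,\delta)$ agrees $\pi$-a.e. with the risk of a Borel rule. Thus $r(\pi)$ is well defined, and it is the same for Borel and u.m. rules. For the same reason, integration of nonnegative u.m. functions commutes with mixing. The inequality "$\ge$" in (2) is now immediate.

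## 4. The minimax theorem

We prove (a)⇒(b) and Theorem 2 together. Let $\mathcal D$ be the class of all rules in the first case, and of Borel rules in the second.

### Step 1. A continuous parametrization

Give $X$ a compact metrizable topology. By pulling back along a continuous surjection, we may assume $\Theta=\mathcal N$. Fix a metric $d$ on $A$ and put
$$L_k(\theta,y,a)=k\wedge\min_{b\in A}\,[L(\theta,y,b)+k\,d(a,b)],\qquad k\ge1.$$
These functions are Lipschitz in $a$ and increase to $L$. By the projection fact they are Borel in $(\theta,y)$. Hence $(\theta,y)\mapsto L_k(\theta,y,\cdot)$ is a Borel map into the Polish space $C$ of nonnegative continuous functions on $A$.

Let $\Lambda_{\theta,k}\in\mathcal M(X\times C)$ be the law of $(x,L_k(\theta,y,\cdot))$ under $P_\theta$. It is a Borel function of $\theta$, so the triples $(\theta,k,\Lambda_{\theta,k})$ form an analytic set. Choose a continuous surjection $\sigma\mapsto(\theta_\sigma,k_\sigma,\Lambda_\sigma)$ from $\mathcal N$ onto this set, using the weak topology on measures. Define
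$$\rho(\sigma,\delta)=\int\delta_x(\ell)\,\Lambda_\sigma(dx,d\ell).$$
By monotone convergence,
$$\rho(\sigma,\delta)\le R(\theta_\sigma,\delta),\qquad\sup_\sigma\rho(\sigma,\delta)=\sup_\theta R(\theta,\delta).\tag{3}$$

If $\delta$ is continuous, then so is $\rho(\cdot,\delta)$. Indeed, $k_\sigma$ is locally constant. Where it equals $k$, the integrand may be replaced by the bounded continuous function $k\wedge\delta_x(\ell)$.

### Step 2. Limits of rules

We claim that for every sequence $\delta^n\in\mathcal D$ there is $\delta\in\mathcal D$ with
$$\rho(\sigma,\delta)\le\limsup_n\rho(\sigma,\delta^n)\quad\text{for all }\sigma.\tag{4}$$

*With a medial limit.* Put $\delta_x(f)=\operatorname{med}_n\delta^n_x(f)$ for $f\in C(A)$. By the Riesz theorem, $\delta_x$ is a probability measure. Each map $x\mapsto\delta_x(f)$ is a composition of u.m. maps, so $\delta$ is a rule. Apply (1) to the law of $(\delta^n_x(\ell)/k_\sigma)_n$ under $\Lambda_\sigma$. This gives $\rho(\sigma,\delta)=\operatorname{med}_n\rho(\sigma,\delta^n)$, and (4) follows.

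*Under (D).* Let $(f_j)$ be dense in the unit ball of $C(A)$. The functions $x\mapsto(2^{-j}\delta^n_x(f_j))_j$ are bounded in the Hilbert space $L^2(\lambda;\ell^2)$. Weak compactness, Mazur's lemma and passage to a subsequence give
$$\gamma^n\in\operatorname{conv}\{\delta^n,\delta^{n+1},\dots\}$$
such that $\gamma^n_x$ converges for all $x$ in a Borel set $G$ with $\lambda(G)=1$.

Let $\delta_x$ be the limit on $G$, and $\langle a_0\rangle$ off $G$. By (D), for $\Lambda_\sigma$-almost every $(x,\ell)$, either $x\in G$ or $\ell(a_0)=0$. In both cases $\delta_x(\ell)\le\liminf_n\gamma^n_x(\ell)$. Fatou's lemma gives (4).

### Step 3. Reduction to a compact set of parameters

This step is Choquet's capacitability argument, applied to the minimax value
$$c(H)=\inf_{\delta\in\mathcal D}\sup_{\sigma\in H}\rho(\sigma,\delta),\qquad H\subseteq\mathcal N.$$

If $H_n\uparrow H$, then $c(H_n)\uparrow c(H)$. To see this, choose $\delta^n$ with $\sup_{H_n}\rho(\cdot,\delta^n)\le c(H_n)+1/n$ and apply (4). Taking every $H_n=\mathcal N$ also shows that the infimum defining $c(\mathcal N)$ is attained.

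Fix a real $t<c(\mathcal N)$. By this continuity, we can choose integers $n_1,n_2,\dots$ in turn so that
$$H_j=\{\sigma:\sigma_i\le n_i\text{ for }i\le j\}\quad\text{satisfies}\quad c(H_j)>t.$$
The set $K=\bigcap_jH_j$ is compact.

Let $\delta$ be a continuous rule. Pick $\sigma^j\in H_j$ with $\rho(\sigma^j,\delta)>t$. Since $\sigma^j_i\le n_i$ for $j\ge i$, a subsequence converges to a point of $K$. Hence
$$\max_{\sigma\in K}\rho(\sigma,\delta)\ge t\quad\text{for every continuous rule }\delta.$$

### Step 4. The prior

The functions $\rho(\cdot,\delta)|_K$, for continuous $\delta$, form a convex subset of $C(K)$. It is disjoint from the open convex set $\{g:\max g<t\}$. Separate the two by Hahn–Banach. The open set is stable under subtracting nonnegative functions, so the separating measure is nonnegative. After normalizing, we have $\nu\in\mathcal M(K)$ with
$$\int\rho(\sigma,\delta)\,\nu(d\sigma)\ge t\tag{5}$$
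for every continuous rule.

Let $\mu$ be the $X$-marginal of $\int\Lambda_\sigma\,d\nu$. Every rule is a $\mu$-a.e. limit of continuous rules. Indeed, approximate it uniformly by a rule with finitely many values, shrink the level sets to disjoint compact sets of almost full total measure, and interpolate by a partition of unity. This gives convergence in probability, and a subsequence converges almost everywhere.

Since $k_\sigma$ is bounded on $K$, dominated convergence extends (5) to all rules. Let $\pi$ be the image of $\nu$ under $\sigma\mapsto\theta_\sigma$. By (3), $r(\pi)\ge t$. Letting $t\uparrow c(\mathcal N)$ proves (2). ∎

We will also use the following form.

**Lemma 4.** *Assume (b) or (D), and let $b:\Theta\to[1,\infty)$ be Borel. Suppose $r(\pi)\le\int b\,d\pi$ for every prior with $\int b\,d\pi<\infty$. Then some rule satisfies $R(\theta,\delta)\le b(\theta)$ for all $\theta$. Under (D) it can be taken Borel.*

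*Proof.* Apply (2) to the loss $L/b$. Given a prior $\pi'$, put $z=\int b^{-1}d\pi'$ and $d\pi=(zb)^{-1}d\pi'$. The Bayes risk of $\pi'$ for $L/b$ is $z\,r(\pi)\le z\int b\,d\pi=1$. ∎

## 5. Consequences of the minimax theorem

### (b)⇒(c)

Suppose the infimum in (c) equals $\eta>0$. The loss $L+\|L\|_\infty-R(\theta,\delta_0)$ is Borel and nonnegative, and all its Bayes risks are at most $\|L\|_\infty-\eta$. By (2), some rule has $R(\theta,\delta)\le R(\theta,\delta_0)-\eta$ for all $\theta$. So $\delta_0$ is inadmissible.

### (b)⇒(d)⇒(g)

Take $\theta=(P,Q)\in\mathcal P\times\mathcal Q$. Let $y$ be a fair coin, with $x\sim P$ if $y=0$ and $x\sim Q$ if $y=1$. Take $A=\{0,1\}$ and loss $2\cdot1\{a\ne y\}$.

The risk of a test is $P\varphi+Q(1-\varphi)$. A prior with barycenters $\bar P,\bar Q$ has Bayes risk $1-\mathrm{TV}(\bar P,\bar Q)$. So (2) is exactly (d).

For (g), take an optimal $\varphi$ and set $L=(1+\varphi)/(1+\sup_{\mathcal P}P\varphi)$.

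### (b)⇒(f)

Call the right side $\Delta$. Any Borel rule for $(Q_\theta)$ can be composed with $\kappa$. This raises its risk at $\theta$ by at most $\mathrm{TV}(\kappa P_\theta,Q_\theta)$, which proves "$\ge$".

For the converse, make $Z$ compact metrizable and use it as the action space. Take parameters $(\theta,f)$ with $f\in C(Z;[0,1])$, data $x\sim P_\theta$, and loss $1+f(a)-Q_\theta f$. The maximal risk of $\kappa$ is $1+\sup_\theta\mathrm{TV}(\kappa P_\theta,Q_\theta)$.

Given a prior, let $\pi$ be its $\theta$-marginal and $L(\theta,\cdot)$ a Borel version of the conditional mean of $f$ given $\theta$. With $r_P,r_Q$ computed for $L$, the Bayes risk is
$$1+r_P(\pi)-\int Q_\theta L(\theta,\cdot)\,d\pi\ \le\ 1+r_P(\pi)-r_Q(\pi)\ \le\ 1+\Delta.$$
The first inequality holds because "report the observation" is a rule for $(Q_\theta)$. Now apply (2).

### (b)⇒(e)

Let $g$ be the right side of (e), which is finite by assumption. When $\mathrm{KL}(Q\|P')<\infty$, put $h=dQ/dP'$ and
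$$D_N(Q,P')=Q\log^+(h/N).$$
This is finite and tends to $0$ as $N\to\infty$. Since $\log^+(E/N^2)\le\log^+(h/N)+E/(hN)$ holds $Q$-a.s., every u.m. $E\ge0$ satisfies
$$Q\log^+(E/N^2)\le D_N(Q,P')+P'E/N.\tag{6}$$

*Upper bound.* Let $E$ be an e-variable. By (6) with $N=1$, $Q\log E$ is well defined for every $Q\in\mathcal Q$. Take $\bar Q\in\operatorname{mix}\mathcal Q$ and $\bar P\in\operatorname{mix}\mathcal P$ with finite divergence. By (6) again, $\bar Q\log^+E<\infty$. Fubini's theorem and Jensen's inequality give
$$\inf_{\mathcal Q}Q\log E\le\bar Q\log E\le\mathrm{KL}(\bar Q\|\bar P).$$

*Attainment.* Use the parameters $\theta=(P,Q,P',N)$ with
$$P\in\mathcal P,\quad Q\in\mathcal Q,\quad P'\in\operatorname{mix}\mathcal P,\quad\mathrm{KL}(Q\|P')<\infty,\quad N\in\mathbb N,\quad2\log N\ge g.$$
Densities can be chosen jointly Borel, so KL and $D_N$ are Borel and this parameter set is analytic.

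Generate $(x,y)$ from $P,Q$ as in the proof of (d). Take $A=[0,\infty]$, with loss $2a$ if $y=0$ and $2\log^+(N^2/a)$ if $y=1$. Put
$$b(\theta)=1-g+2\log N+D_N(Q,P')+1/N\ \ge\ 1.$$
If $E$ is Borel and bounded away from $0$ and $\infty$, then (6) gives
$$R(\theta,E)-b(\theta)\le PE+P'E/N-Q\log E+g-1-1/N.\tag{7}$$

Fix a prior with $\int b\,d\pi<\infty$. Set
$$w=\int N^{-1}d\pi,\qquad\bar Q=\int Q\,d\pi,\qquad\bar P=\frac1{1+w}\int(P+P'/N)\,d\pi\in\operatorname{mix}\mathcal P.$$
For bounded Borel $f$, take $E=e^f/((1+w)\bar Pe^f)$. The right side of (7) then integrates to
$$g-(\bar Qf-\log\bar Pe^f)+\log(1+w)-w.$$
The Donsker–Varadhan formula says that $\sup_f(\bar Qf-\log\bar Pe^f)=\mathrm{KL}(\bar Q\|\bar P)$, which is at least $g$. Hence $r(\pi)\le\int b\,d\pi$.

Lemma 4 supplies a rule with $R\le b$. Put $E(x)=\int a\,\delta_x(da)$. By Jensen's inequality,
$$PE+Q\log^+(N^2/E)\le b(\theta)\quad\text{for all }\theta.$$
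In particular $s=\sup_{\mathcal P}PE$ is finite. Use $\log^+(N^2/E)\ge2\log N-\log E$ and let $N\to\infty$. This gives
$$Q\log E\ge g+s-1\quad\text{for every }Q\in\mathcal Q.$$
If $s=0$, then $E=0$ almost surely under $P'$ and hence under $Q$, contradicting this bound. So $E/s$ is an e-variable, and $Q\log(E/s)\ge g+s-1-\log s\ge g$. ∎

### Proof of Corollary 3

**(i)** If $\lambda$ dominates $\mathcal Q$, the decision problems used for (d) and (e) satisfy (D) with $a_0=0$. Use Theorem 2 in place of (b).

**(ii)** Call the right side $v$. The inequality "$\le$" is clear. Add one parameter $*$, with law $Q$ and loss $2-u(a)$. Put $b=1$ on $\mathcal P$ and $b(*)=2-v$. Condition (D) holds with $\lambda=Q$.

Every prior is a mixture of $\langle*\rangle$ and a prior $\pi$ on $\mathcal P$. For each $\eta>0$, some rule has $\int R\,d\pi\le1$ and $U\ge v-\eta$. So Lemma 4 applies. It gives a Borel rule that satisfies all the constraints and has $U\ge v$.

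**(iii)** Define $dP^*=dQ/E^*$, with total mass $w\in(0,1]$. For a Borel test $\varphi$ and any $t>\sup_{\mathcal P}P\varphi$, the function $\varphi/t$ is an e-variable. Hence $P^*\varphi\le\sup_{\mathcal P}P\varphi$, that is,
$$\sup_{P\in\mathcal P}\,[P\varphi+P^*(1-\varphi)]\ge w.$$

The bracket is the risk in the problem with $\theta=P$, joint law $(P\otimes\langle0\rangle+P^*\otimes\langle1\rangle)/(1+w)$ and loss $(1+w)1\{a\ne y\}$. This problem satisfies (D) with $\lambda=Q$. Theorem 2 gives $P_n\in\operatorname{mix}\mathcal P$ whose Bayes risks $Q[p_n\wedge(1/E^*)]$ tend to $w=Q[1/E^*]$.

Therefore $(1-p_nE^*)^+\to0$ in $Q$-probability, and by boundedness in $L^1(Q)$. Also $Q[p_nE^*]\le P_nE^*\le1$. It follows that
$$Q|1-p_nE^*|\le2\,Q(1-p_nE^*)^+\to0.$$

**(iv)** Each set $\{P:PL\le1\}$ is closed under mixing and total variation limits. Conversely, for each $Q\notin\mathcal P$, apply (g) in the form (i) to $\mathcal P$ and $\{Q\}$. ∎

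## 6. The converse

### Each of (c), (e), (f), (g) implies (h)

Fix $\varepsilon\in(0,\frac12)$. Both coin hypotheses are Borel and closed under mixing; for $\mathcal Q_\varepsilon$ this is Fatou's lemma. The tests $\varphi_n=1\{n\in x\}$ show that $\mathrm{TV}(\mathcal P_\varepsilon,\mathcal Q_\varepsilon)\ge1-2\varepsilon$. With $\Theta=\mathcal P_\varepsilon\cup\mathcal Q_\varepsilon$ and 0–1 loss, Fatou's lemma also gives
$$\limsup_n\int R(\theta,\varphi_n)\,d\pi\le\varepsilon\quad\text{for every prior }\pi.\tag{8}$$
Finally,
$$\varepsilon\mu+(1-\varepsilon)\langle\emptyset\rangle\in\mathcal P_\varepsilon\quad\text{for every }\mu\in\mathcal M(X).\tag{9}$$
Taking point masses in (9) shows that every e-variable is bounded by $1/\varepsilon$.

- *Assume (g).* Then $\varepsilon L$ is a nonconstant unbiased test.
- *Assume (e).* Its finiteness condition holds by (9), and its right side is positive by Pinsker's inequality. So the optimal $E$ has $QE>1$ on $\mathcal Q_\varepsilon$, and $\varepsilon E$ is a nonconstant unbiased test.
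- *Assume (c).* By (8), the constant test $\frac12$ is not extended Bayes, so some test dominates it. That test is unbiased and nonconstant.
- *Assume (f).* Let the second experiment reveal which hypothesis is true. Using the $\varphi_n$ as kernels, (8) gives $\Delta\le\varepsilon$. The optimal kernel is then a test with both errors at most $\varepsilon$.

### (h)⇒(a)

We extract a finitely additive measure from the test, subtract its nonmeasurable part, and show that the remainder is a medial limit.

A *charge* is a finite, nonnegative, finitely additive measure on all subsets of $\mathbb N$. We identify it with its integral on $\ell^\infty$. It is also a bounded function on $X$, possibly nonmeasurable.

For bounded $f$, let $P^{\mathrm o}f=\inf\{Ph:h\ge f,\ h\text{ bounded Borel}\}$ be the outer integral. It is monotone, positively homogeneous and subadditive. For a Borel map $T$, taking Borel majorants gives
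$$(P\circ T^{-1})^{\mathrm o}f\ge P^{\mathrm o}(f\circ T),\qquad(P\otimes P')^{\mathrm o}F\ge P^{\mathrm o}\big[x\mapsto P'^{\,\mathrm o}F(x,\cdot)\big].\tag{10}$$

Let $\varphi$ be a nonconstant unbiased test, and put $\alpha=\sup_{\mathcal P_\varepsilon}P\varphi$.

**Step 1. There is a nonzero charge $m$, vanishing on finite sets, with**
$$P^{\mathrm o}m\le(1-\varepsilon)\,m(\mathbb N)\quad\text{for all }P\in\mathcal P_\varepsilon.\tag{11}$$

Say that a finite family $(t_i,x_i)$ with $t_i\ge0$ *covers* $u\in\ell^\infty$ if
$$u\le\sum_it_i\,\big(1_{x_i}-(1-\varepsilon)\big)$$
at all but finitely many coordinates. Its *cost* is $\sum_it_i(\varphi(x_i)-\alpha)$. Every $u$ has a cover, using $x=\mathbb N$. Let $p(u)$ be the infimum of the costs of its covers.

A cover of $0$ has nonnegative cost. Indeed, if $\sum t_i>0$, then $\sum t_i\langle x_i\rangle/\sum t_i$ lies in $\mathcal Q_\varepsilon$, and $\varphi$ is unbiased. Joining any cover of $u$ to a fixed cover of $-u$ now shows that $p(u)>-\infty$. So $p$ is a real sublinear functional, and Hahn–Banach gives a linear $m\le p$.

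If $u$ is eventually nonpositive, the empty family covers it, so $m(u)\le0$. Thus $m$ is a charge that vanishes on finite sets. One-element covers give
$$m(x)-(1-\varepsilon)\,m(\mathbb N)\le\varphi(x)-\alpha\quad\text{for all }x.\tag{12}$$
Since $\varphi$ is u.m., this implies (11).

If $m=0$, then $\varphi\ge\alpha$ everywhere. By (9), $\varepsilon\varphi(x)+(1-\varepsilon)\varphi(\emptyset)\le\alpha$ for all $x$. This would force $\varphi\equiv\alpha$. So $m\ne0$.

**Step 2. There is a nonzero charge $m_0\le m$ with**
$$\lim_{\tau\downarrow0}\ \sup_{P\in\mathcal P_\tau}P^{\mathrm o}m_0=0.\tag{13}$$

For $S\subseteq\mathbb N$, define
$$s_\tau(S)=\sup_{P\in\mathcal P_\tau}P^{\mathrm o}\big[x\mapsto m(S\cap x)\big].$$
This set function is additive. Subadditivity is clear. For the reverse inequality, take disjoint $S,T$ and independent $x\sim P$, $x'\sim P'$ with $P,P'\in\mathcal P_\tau$. The random set $(S\cap x)\cup(T\cap x')$ has its law in $\mathcal P_\tau$, and its charge is $m(S\cap x)+m(T\cap x')$. By (10), $s_\tau(S\cup T)\ge s_\tau(S)+s_\tau(T)$.

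As $\tau\downarrow0$, the charges $s_\tau$ decrease to a charge $s\le m$. Put $m_0=m-s$. By (11), $m_0(\mathbb N)\ge\varepsilon\,m(\mathbb N)>0$.

Fix $\tau\in(0,\frac12)$ and $\eta>0$. Choose $P'\in\mathcal P_\tau$ with $P'^{\,\mathrm o}m\ge s_\tau(\mathbb N)-\eta$. This one law is nearly optimal on every set $S$ at once:
$$P'^{\,\mathrm o}[m(S\cap x')]\ \ge\ P'^{\,\mathrm o}m-s_\tau(S^c)\ \ge\ s_\tau(S)-\eta\ \ge\ s(S)-\eta.$$

Now take any $P\in\mathcal P_\tau$, and independent $x\sim P$, $x'\sim P'$. The law of $x\cup x'$ lies in $\mathcal P_{2\tau}$, and $m(x\cup x')=m(x)+m(x^c\cap x')$. Apply (10), and then the last display with $S=x^c$:
$$s_{2\tau}(\mathbb N)\ \ge\ P^{\mathrm o}\big[m(x)+s(x^c)-\eta\big]\ =\ P^{\mathrm o}m_0+s(\mathbb N)-\eta.$$
Hence $\sup_{\mathcal P_\tau}P^{\mathrm o}m_0\le s_{2\tau}(\mathbb N)-s(\mathbb N)$, which tends to $0$.

**Step 3. After normalization, $m_0$ is a medial limit.**

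Rescale so that $m_0(\mathbb N)=1$. Since $m_0$ vanishes on finite sets, $\liminf\le m_0\le\limsup$.

Let $\mu\in\mathcal M([0,1]^{\mathbb N})$ have coordinate means $v=(v_n)$. Draw $u^1,\dots,u^N$ independently from $\mu$, with average $\bar u$. For $\eta>0$, put $B=\{n:\bar u_n>v_n+\eta\}$. By Chebyshev's inequality, the law of $B$ lies in $\mathcal P_\tau$ with $\tau=1/(N\eta^2)$.

Coordinatewise $\bar u\le v+\eta+1_B$, so
$$\frac1N\sum_{i=1}^Nm_0(u^i)\le m_0(v)+\eta+m_0(B).$$
Take outer integrals under $\mu^N$. Use the second part of (10) on the left and the first part on the right:
$$\mu^{\mathrm o}m_0\le m_0(v)+\eta+\sup_{P\in\mathcal P_\tau}P^{\mathrm o}m_0.$$
Let $N\to\infty$ and then $\eta\downarrow0$. By (13), $\mu^{\mathrm o}m_0\le m_0(v)$.

The same bound for the law of $1-u$ says that the inner $\mu$-integral of $m_0$ is at least $m_0(v)$. So the inner and outer integrals agree. Thus $m_0$ is $\mu$-measurable with integral $m_0(v)$. As $\mu$ was arbitrary, $m_0$ is u.m. and satisfies (1). This completes the proof of Theorem 1. ∎

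## 7. The measurability requirement is the right one

Allowing more functions as tests would not avoid the independence result. By (9), a function that is measurable for the completion of every $P\in\mathcal P_\varepsilon$ is already u.m.

Allowing only Borel tests makes the general theorems false. The proof is a category argument in the manner of Blackwell [4].

**Proposition 5 (ZFC).** *Every Borel unbiased test in the coin problem is constant. In particular, (D) cannot be dropped from Theorem 2.*

*Proof.* Suppose not, and take $m\ne0$ from Step 1 of Section 6. By (12), the Borel function $\psi=\varphi-\alpha+(1-\varepsilon)m(\mathbb N)$ satisfies $\psi\ge m$. It also satisfies $P\psi\le(1-\varepsilon)m(\mathbb N)$ on $\mathcal P_\varepsilon$.

Fix $t$ with $(1-\varepsilon)m(\mathbb N)<t<m(\mathbb N)$. The set $\{\psi<t\}$ agrees with an open set $O$ on a comeager set $G$. By the standard description of comeager sets [2, Theorem 2.2.4], there are disjoint finite sets $I_k$ and subsets $w_k\subseteq I_k$ such that $G$ contains every $x$ with $x\cap I_k=w_k$ for infinitely many $k$.

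Split the indices into sufficiently many infinite classes. For one class $F$, the set $J=\bigcup_{k\in F}I_k$ has $m(J^c)\ge t$. All finite modifications of $J^c\cup\bigcup_{k\in F}w_k$ lie in $G$ and satisfy $\psi\ge m\ge t$. They are dense, so $O$ is empty. Hence $\psi\ge t$ on $G$.

Now form a random set by including each $w_k$ independently with probability $\varepsilon$. Its law $P$ lies in $\mathcal P_\varepsilon$, and $P(G)=1$ by Borel–Cantelli. So $P\psi\ge t$, a contradiction. ∎

**Scope.** Our results assume standard Borel spaces and analytic hypotheses, whereas the finitely additive criterion of [16] holds on arbitrary measurable spaces. The rules in Theorem 1 are obtained nonconstructively. The converse uses hypotheses that are not orthogonal, so it does not decide whether Mokobodzki's orthogonal separation theorem by itself implies that medial limits exist.
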